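\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Si}{\Sigma}
\newcommand{\bSi}{\bar{\Sigma}}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\CR}{\mathrm{CR}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
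\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Loop Equations and Open-Closed Mirror Symmetry]{Loop Equations and All Genus Open-Closed Mirror Symmetry for $[\bC^3/G]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Liu and Zong proved that the Eynard-Orantin invariants of the mirror curve of an affine toric Calabi-Yau 3-orbifold compute its open-closed Gromov-Witten invariants in all genera, as the Remodeling Conjecture predicts. We give a short proof of their theorem. Both sides are expanded at the orbifold point, where the mirror curve is an abelian cover of the thrice punctured line. On this one curve they satisfy the same loop equations, and these equations have at most one solution. The proof needs no graph sums, no special geometry and no Landau-Ginzburg model.
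\end{abstract}

\keywords{Open Gromov-Witten invariants, topological recursion, loop equations}
\subjclass[2020]{Primary 14N35, Secondary 14J33}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
The mirror of a toric Calabi-Yau 3-fold is governed by a curve in $(\bC^*)^2$, and the topological recursion of Eynard-Orantin \cite{EO07} attaches to this curve a family of multidifferentials $\omega_{g,n}$. Following Mari\~no \cite{Ma}, Bouchard-Klemm-Mari\~no-Pasquetti conjectured that the expansion of $\omega_{g,n}$ at a puncture counts holomorphic curves of genus $g$ with $n$ boundary circles on an Aganagic-Vafa brane. They formulated this Remodeling Conjecture for manifolds in \cite{BKMP09} and for orbifolds in \cite{BKMP10}.

The case of $\bC^3$ is due to Chen \cite{Ch} and Zhou \cite{Zh}, and the smooth case to Eynard-Orantin \cite{EO15}. Fang-Liu-Zong settled the affine orbifolds $[\bC^3/G]$ in \cite{FLZ} and all semi-projective orbifolds in \cite{FLZ2}. Extensions to descendants and to several branes are given in \cite{FLYZ1, FLYZ2}.

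The proofs for general $G$ that we know of write each side as a sum over decorated graphs and compare the weights. In \cite{FLZ}, the A-model sum comes from Tseng's quantum Riemann-Roch theorem \cite{Ts}. The B-model sum comes from the theorem of Eynard \cite{E14} and Dunin-Barkowski-Orantin-Shadrin-Spitz \cite{DOSS}, combined with the special geometry of the recursion. Its weights are found by evaluating three-dimensional oscillatory integrals, reducing them to the curve, and inverting a Laplace transform. The proof in \cite{FLZ2} relies on the same oscillatory integrals, and also on the closed and open mirror theorems in genus zero. The purpose of this paper is to prove the theorem of \cite{FLZ} by a more direct route.

\subsection{Statement of the main result and outline of the proof}
Let $G$ be a finite group of diagonal matrices in $SL(3,\bC)$, let $\cX=[\bC^3/G]$, and let $(\cL,f)$ be a framed Aganagic-Vafa brane on a leg with generic stabilizer $\bmu_m$. We allow every framing $f\in\bZ$ for which the three weights \eqref{eqn:weights} are nonzero. This includes all $f>0$, which is the standing assumption of \cite[Section 2.2]{FLZ}.

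The A-model potential $F_{g,n}^{\cX,(\cL,f)}$ (Definition \ref{def:A}) and the B-model potential $\check F_{g,n}$ (Definition \ref{def:B}) are power series in closed string coordinates $\btau$ and open string coordinates $X_1,\ldots,X_n$, with coefficients in $H^*_\CR(\cB\bmu_m;\bC)^{\otimes n}$. On the B-model side, $\btau$ consists of periods of the mirror curve $\Si_q$.

\medskip
\noindent{\bf Theorem \ref{thm:main}} (Fang-Liu-Zong). {\it For all $g\geq 0$ and $n\geq 1$,}
$$
\check F_{g,n}(\btau;X_1,\ldots,X_n)=(-1)^{g-1+n}F_{g,n}^{\cX,(\cL,f)}(\btau;X_1,\ldots,X_n).
$$

We regard the Taylor coefficients in $\btau$ of both sides as functions on the single curve $\Si_0$. There are three steps.
\begin{enumerate}
\item[1.] ({\em One function on the curve}) We write down an explicit function $\xi$ on $\Si_0$ with values in $H^*_\CR(\cX;\bC)$. The binomial theorem shows that its expansion at $X=0$ is the disk factor of the A-model. Euler's beta integral shows that its expansion at a critical point of $X$ is given by Tseng's operator.
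\item[2.] ({\em Loop equations}) We state linear and quadratic loop equations on $\Si_0$, order by order in $\btau$. The B-model satisfies them by the definition of the recursion and Cauchy's formula. For the A-model, Step 1 turns them into the Virasoro constraints of a point, conjugated by Tseng's operator.
\item[3.] ({\em Uniqueness}) A single induction shows that the equations have at most one solution. The induction includes $(g,n)=(0,1)$ and $(0,2)$. So we never compute how the curve or its bidifferential varies with $\btau$.
\end{enumerate}

We quote Tseng's theorem, the Witten-Kontsevich theorem, and the symmetry of $\omega_{g,n}$ in its arguments. All three also underlie \cite{FLZ}, the last two through \cite{DOSS}. Otherwise we use only Stirling's series and classical facts about curves. From \cite{FLZ} we take only the two generating functions, the A-model one in its usual localization form (see Remark \ref{rem:relative}).

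\subsection{Remarks on earlier work}
Several ideas used below come from elsewhere. The description of topological recursion by loop equations is due to Borot-Eynard-Orantin and Borot-Shadrin \cite{BEO, BS}. The conjugation of Virasoro constraints in Proposition \ref{prop:virasoro} is the method of Milanov \cite{Mi}, which builds on \cite{Gi03, BM}; a recent treatment is \cite{XZ}. The principle that quadratic constraints on one curve determine its deformations is due to Kontsevich-Soibelman \cite{KS}; see also \cite{CNST}.

Eynard \cite{E11} used the beta integral for $\bC^3$, and a related computation for Chiodo classes is in \cite{LPSZ}. The Gamma quotient in Proposition \ref{prop:critical} and its expansion by Stirling's series occur in \cite[Section 7.2]{FLZ}, and the components of $\xi$ of age at most one occur in \cite[Section 6.6]{FLZ}. Lemma \ref{lem:K}(1) is a known identity; see \cite{E14} and \cite[Section 7.4]{FLZ}. We prove each of these facts in the form we need.

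What we add is a closed formula for all of $\xi$, including the sectors of age two, and the observation that this formula and the loop equations at the orbifold point give the whole theorem. We do not treat non-affine orbifolds.

\subsection{Overview of the paper}
Section \ref{sec:geometry} fixes notation. Section \ref{sec:A} defines the A-model potentials and derives the Virasoro constraints. Section \ref{sec:curve} studies $\Si_0$ and the function $\xi$. Section \ref{sec:B} defines the B-model potentials, establishes the loop equations on both sides, and concludes the proof.

\section{The orbifold and its mirror}\label{sec:geometry}

\subsection{The A-model geometry}
The fan of $\cX$ is the cone spanned by
$$
b_1=(r,-s,1),\quad b_2=(0,m,1),\quad b_3=(0,0,1),
$$
where $r,m,s$ are integers, $r,m>0$, and $|G|=rm$. The brane meets the first coordinate axis. Write the diagonal entries of $h\in G$ as $e^{2\pi\ii c_i(h)}$ with $0\le c_i(h)<1$, and put
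$$
\sum_{i=1}^3c_i(h)b_i=(m_h,n_h,\age(h))\in\bZ^3.
$$
Then $h\mapsto(m_h,n_h)$ identifies $G$ with $\bZ^2/\langle(r,-s),(0,m)\rangle$. The age is $0$, $1$ or $2$. It is $0$ only for $h=1$, and if it is $2$ then all $c_i(h)$ are positive. Let $P\subset G$ be the set of elements of age one.

The framing selects a one-dimensional torus, which acts on $\bC^3$ with weights
\begin{equation}\label{eqn:weights}
w_1=\frac1r,\quad w_2=\frac{s+rf}{rm},\quad w_3=-w_1-w_2 .
\end{equation}
We assume $w_2w_3\neq0$, and set the equivariant parameter equal to $1$.

\subsection{The B-model geometry}\label{sec:Bgeometry}
Let $M_h=X^{m_h}Y^{n_h-fm_h}$. For small $q=(q_a)_{a\in P}$, the mirror curve $\Si_q\subset(\bC^*)^2$ has equation
\begin{equation}\label{eqn:curve}
X^rY^{-s-rf}+Y^m+1+\sum_{a\in P}q_aM_a=0 .
\end{equation}
We write $X=e^{-x}$, $Y=e^{-y}$ and $D=X\frac{d}{dX}$.

On $\Si_0$ put $t=-X^rY^{-s-rf}$, so that $1-t=-Y^m$. Then $t:\Si_0\to\bP^1\setminus\{0,1,\infty\}$ is a connected unramified Galois cover. Its group is the kernel of the isogeny $(X,Y)\mapsto(X^rY^{-s-rf},Y^m)$, which is the dual group $G^*$, and $M_h$ is an eigenfunction of character $h$. Locally, up to constant factors,
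\begin{equation}\label{eqn:local}
X\propto t^{w_1}(1-t)^{w_2},\quad Y\propto(1-t)^{1/m},\quad M_h\propto t^{c_1(h)}(1-t)^{c_2(h)} .
\end{equation}
In particular
\begin{equation}\label{eqn:dX}
\frac{dX}{X}=\frac{w_1+w_3t}{t(1-t)}\,dt,\qquad dy=\frac{dt}{m(1-t)} .
\end{equation}
So the critical points $p_\alpha$ of $X$ are the $|G|$ points over $t=-w_1/w_3$, and $d^2x/dy^2=-|G|^2w_1w_2w_3$ at each of them. Fix $\kappa$ with
$$
\kappa^{-2}=-|G|^2w_1w_2w_3 .
$$
Near $p_\alpha$ we use the coordinate $\zeta$ determined by
$$
x=x(p_\alpha)+\zeta^2/2,\qquad y=y(p_\alpha)+\kappa\zeta+O(\zeta^2).
$$
We write $p\mapsto\bar p$ for $\zeta\mapsto-\zeta$, and $\phi^+,\phi^-$ for the even and odd parts of a germ $\phi$. The operator $D=-\zeta^{-1}\frac{d}{d\zeta}$ preserves even holomorphic germs. It is invertible on odd Laurent series, and we call the inverse $I$. For $k\geq0$, with $(-1)!!=1$,
\begin{equation}\label{eqn:DI}
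D^k\zeta^{-1}=\frac{(2k-1)!!}{\zeta^{2k+1}},\qquad(-I)^k\zeta^{-1}=\frac{\zeta^{2k-1}}{(2k-1)!!}.
\end{equation}

Finally put $\lambda_\alpha(h)=w_3^{\age(h)}M_h(p_\alpha)$. The $p_\alpha$ form a free $G^*$-orbit on which $X^rY^{-s-rf}=w_1/w_3$ and $Y^m=w_2/w_3$. Orthogonality of characters therefore gives, for $h_1,\ldots,h_n\in G$,
\begin{equation}\label{eqn:orth}
\sum_\alpha\prod_{j=1}^n\lambda_\alpha(h_j)=
\begin{cases}|G|\prod_{i=1}^3w_i^{\sum_jc_i(h_j)}&\text{if }h_1\cdots h_n=1,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{A-model topological string}\label{sec:A}

\subsection{Descendant invariants}
Let $\cH=H^*_\CR(\cX;\bC)=\bigoplus_{h\in G}\bC\one_h$. The basis dual to $\{\one_h\}$ under the equivariant Poincar\'e pairing is
$$
\one_h^*=|G|\,\be_h\one_{h^{-1}},\qquad\text{where }\be_h=\prod_{i:\,c_i(h)=0}w_i .
$$
Let $L_1,L_2,L_3$ be the coordinate line bundles on $\cB G$. Let $E_i$ be the index bundle of $L_i$ on the moduli space $\Mbar_{g,n}(\cB G)$ of twisted stable maps, with torus weight $w_i$. Define multilinear functions on $\cH[[z]]$ by
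$$
\langle\gamma_1z^{k_1},\ldots,\gamma_nz^{k_n}\rangle_{g,n}=\int_{\Mbar_{g,n}(\cB G)}\frac{\prod_j\mathrm{ev}_j^*(\gamma_j)\,\bar\psi_j^{k_j}}{e(E_1)e(E_2)e(E_3)}
$$
if $2g-2+n>0$, and by zero otherwise. Here $e$ is the equivariant Euler class and $\bar\psi_j$ is pulled back from $\Mbar_{g,n}$. The locus with monodromies $h_1,\ldots,h_n$ is empty unless $h_1\cdots h_n=1$. In that case it has degree $|G|^{2g-1}$ over $\Mbar_{g,n}$, in the standard normalization \cite{JK}, and $E_i$ has rank $1-g-\sum_jc_i(h_j)$ by Riemann-Roch.

\subsection{Open-closed potentials}
The space $H^*_\CR(\cB\bmu_m;\bC)$ has a basis $\one'_c$ indexed by $c\in\frac1m\bZ/\bZ$. Its idempotents $\psi_0,\ldots,\psi_{m-1}$ are given by $\one'_c=\sum_\ell e^{2\pi\ii\ell c}\psi_\ell$.

For $h\in G$ and an integer $d\geq1$, put $\nu_i=dw_i-c_i(h)$. Then $\nu_1+\nu_2+\nu_3=-\age(h)$ and
\begin{equation}\label{eqn:monomial}
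X^{-d}M_h=X^{-r\nu_1}Y^{(s+rf)\nu_1-m\nu_2}.
\end{equation}
If $\nu_1\in\bZ$, it follows that $\nu_2,\nu_3\in\frac1m\bZ$. The {\em disk factor} is
\begin{equation}\label{eqn:Phi}
\Phi^h(X)=-\frac1m\sum_{d\geq1,\ \nu_1\in\bZ}e^{\pi\ii\nu_3}\,d^{1-\age(h)}\frac{\Ga(-\nu_3)}{\Ga(1+\nu_1)\Ga(1+\nu_2)}\,X^d\,\one'_{\nu_3}.
\end{equation}
Here $\Ga(-\nu_3)/\Ga(1+\nu_2)$ means the product of the numbers $\nu_2+j$ for $1\le j\le\nu_1+\age(h)-1$. Put
$$
\btau=\sum_{a\in P}\tau_a\one_a,\qquad\bPhi(X)=\sum_{h\in G}\sum_{k\geq0}D^k\Phi^h(X)\,\one_h^*z^k .
$$

\begin{definition}\label{def:A}
The A-model potentials are
$$
F_{g,n}^{\cX,(\cL,f)}=F^{\mathrm{un}}_{g,n}+\sum_{l\geq0}\frac1{l!}\big\langle\btau^l,\bPhi(X_1),\ldots,\bPhi(X_n)\big\rangle_{g,l+n}.
$$
The unstable terms vanish except for
\begin{align*}
F^{\mathrm{un}}_{0,1}&=D^{-2}\Phi^1+\sum_{a\in P}\tau_aD^{-1}\Phi^a,\\
F^{\mathrm{un}}_{0,2}&=(D_1+D_2)^{-1}\sum_{h\in G}|G|\,\be_h\,\Phi^h(X_1)\otimes\Phi^{h^{-1}}(X_2),
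\end{align*}
where $D_j=X_j\partial/\partial X_j$ and inverses are taken on series without constant term.
\end{definition}

\begin{remark}\label{rem:relative}
This is the definition of open invariants by localization \cite{BC, Ro, FLT}, with ordered boundary components. Signs and phases are chosen so that it gives the series of \cite[Section 5.2]{FLZ}, where \eqref{eqn:Phi} is called $\Phi^h_0$. There the formula is obtained, for $f>0$, from relative invariants of a partial compactification of $\cX$. That standard step does not involve the mirror curve, and we do not alter it. It runs as follows (compare \cite{RZ}).

At infinity, the two normal bundles of the compactified leg are dual, with weights $\pm\varepsilon$, and $\varepsilon$ vanishes on the framing torus. By Mumford's relation, a component of the rubber with genus $g'$ and $n'$ special points contributes a factor $\varepsilon^{2g'-2+n'}$. So fixed loci with an expanded target drop out.

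The other fixed maps consist of a curve contracted to $\cB G$ and $n$ totally ramified covers of the leg. Consider a cover of degree $d$ with monodromy $h$ at the node. Its deformation weights are the positive numbers $(\nu_i-j)/d$ with $i=1,2$ and $j\geq0$. Its obstruction weights are the negative numbers $(\nu_3+j)/d$ with $j\geq1$. Automorphisms give $1/md$, and the node gives $d\one_h^*/(1-d\bar\psi)$. Record the boundary by $X^de^{\pi\ii c}\one'_c$, where $c$ is the fractional part of $\nu_3$. The product of these factors is the $(h,d)$ term of $\bPhi(X)$.
\end{remark}

\subsection{Virasoro constraints}
To absorb the signs in the main theorem, let $\eta$ be the {\em negative} of the Poincar\'e pairing, so that $\eta(\one_h,\one_{h'})=-\delta_{hh',1}/(|G|\be_h)$. For $\bu=\sum_ku_kz^k\in\cH[[z]]$ put
$$
\cF(\bu)=\sum_{g\geq0}\sum_{n\geq1}\frac{(-1)^{g-1}\hbar^g}{n!}\langle\bu,\ldots,\bu\rangle_{g,n},\qquad Z=e^{\cF/\hbar},\qquad\tu=\bu-z\one_1 .
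$$
Define $Z^0$ in the same way as $Z$, with each $e(E_i)$ replaced by its degree zero part $w_i^{\operatorname{rank}E_i}$.

By the case $n=2$ of \eqref{eqn:orth}, $\cH$ has an $\eta$-orthonormal basis $\{e_\alpha\}$ with
$$
\eta(\one_h,e_\alpha)=\kappa\lambda_\alpha(h).
$$
By the general case, the signed correlator of $\one_{h_1}z^{k_1},\ldots,\one_{h_n}z^{k_n}$ in $Z^0$ equals $\kappa^{2-2g}\sum_\alpha\prod_j\lambda_\alpha(h_j)\int_{\Mbar_{g,n}}\prod_j\bar\psi_j^{k_j}$. Hence
\begin{equation}\label{eqn:Z0}
Z^0=\prod_\alpha Z^{\mathrm{pt}}\big(\hbar/\kappa^2,\ \eta(\bu,e_\alpha)/\kappa\big),
\end{equation}
where $Z^{\mathrm{pt}}(\hbar,u)=\exp\sum_{g,n}\frac{\hbar^{g-1}}{n!}\int_{\Mbar_{g,n}}\prod_ju(\bar\psi_j)$ is the descendant potential of a point. We now state the two theorems that we quote.

\begin{theorem}[Witten-Kontsevich \cite{Ko}, in the form of \cite{DVV}]\label{thm:WK}
Write $\partial_k=\partial/\partial u_k$ and $\partial_{-1}=0$. For every $j\geq-1$, the series $Z^{\mathrm{pt}}$ is annihilated by
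\begin{multline*}
2\hbar\sum_{k\geq0}\frac{(2k+2j+1)!!}{(2k-1)!!}(u_k-\delta_{k,1})\partial_{k+j}\\
+\hbar^2\sum_{k+l=j-1}(2k+1)!!(2l+1)!!\,\partial_k\partial_l+\delta_{j,-1}u_0^2+\delta_{j,0}\frac\hbar4 .
\end{multline*}
\end{theorem}

Let $B_k(c)$ be the Bernoulli polynomials, and define $R(z)\one_h=R_h(z)\one_h$ by
$$
R_h(z)=\exp\Big(\sum_{i=1}^3\sum_{k\geq1}\frac{(-1)^kB_{k+1}(c_i(h))}{k(k+1)}\Big(\frac z{w_i}\Big)^k\Big).
$$
Since $B_k(1-c)=(-1)^kB_k(c)$, and $B_k(1)=B_k(0)$ for $k\geq2$, the $\eta$-adjoint of $R(z)$ is $R(-z)^{-1}$. Write $\partial_v$ for the derivative in the direction $v\in\cH[[z]]$, and put
$$
V(z,z')=\sum_{k,l\ge0}V_{kl}z^kz'^l=\frac{1-R(z)^{-1}R(-z')}{z+z'},\qquad
\Delta=\sum_{k,l,\alpha}\partial_{z^kV_{kl}e_\alpha}\partial_{z^le_\alpha}.
$$
Note that $V_{kl}$ is adjoint to $V_{lk}$, and that $V_{00}=R'(0)$.

\begin{theorem}[{Tseng \cite[Theorem 1]{Ts}}]\label{thm:Tseng}
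Regard $Z$ and $Z^0$ as functions of $\tu$. Up to a factor independent of $\tu$,
$$
Z(\tu)=\big(e^{\hbar\Delta/2}Z^0\big)(R^{-1}\tu).
$$
\end{theorem}

This is quantum Riemann-Roch for $\cB G$, with the characteristic class $\exp\sum_{k\geq1}(-w_i)^{-k}(k-1)!\,\mathrm{ch}_k$ on $L_i$. The quantized operator is written out as in \cite[Proposition 7.3]{Gi01}. Our signs and the factors $w_i^{-\operatorname{rank}E_i}$ enter on both sides by rescaling $\hbar$ by $-w_1w_2w_3$ and $\one_h$ by $\prod_iw_i^{c_i(h)}$, which commutes with $R$.

As usual, the identity is understood order by order in a parameter that multiplies $\mathrm{ch}_k$ by its $k$-th power and rescales the argument of $R$. The same applies to the next proof. For dimension reasons, each coefficient of \eqref{eqn:virasoro} is a polynomial in this parameter, which can then be set to $1$.

For an odd Laurent series $\si(\zeta)$ with values in $\cH$, define a vector and a linear form by
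$$
v_\si=\sum_{k\geq0}z^kD^{k+1}\si=(I-z)^{-1}\si,\qquad\Lambda_\si(\bu)=\sum_{k\geq0}\eta\big(u_k,(-I)^k\si\big).
$$

\begin{proposition}\label{prop:virasoro}
Fix $\alpha$, and let $\si=R(I)e_\alpha\zeta^{-1}$ and $\beta=\eta(R'(0)e_\alpha,e_\alpha)$. Then
\begin{equation}\label{eqn:virasoro}
\hbar\,\partial_{v_\si}^2\cF+\big(\partial_{v_\si}\cF+\Lambda_\si(\tu)\big)^2+\hbar\Big(\frac1{4\zeta^4}+\frac\beta{\zeta^2}\Big)
\end{equation}
contains no negative power of $\zeta$.
\end{proposition}

\begin{proof}
Write $T(v,\Lambda)=\hbar^2\partial_v^2+2\hbar\Lambda(\tu)\partial_v+\Lambda(\tu)^2$ and $\si_0=e_\alpha\zeta^{-1}$. By \eqref{eqn:DI}, for $j\geq-1$ the coefficient of $\zeta^{-2j-4}$ in $T(v_{\si_0},\Lambda_{\si_0})+\hbar/4\zeta^4$ is $\kappa^2$ times the $j$-th operator of Theorem \ref{thm:WK}, acting on the factor $\alpha$ of \eqref{eqn:Z0}. So this operator sends $Z^0$ to a series without negative powers of $\zeta$.

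We have $[\Delta/2,\Lambda_{\si_0}(\tu)]=\partial_{v'}$, where
$$
v'=V(z,-I)\si_0=\frac{R(z)^{-1}R(I)-1}{I-z}\,\si_0=R^{-1}v_\si-v_{\si_0}.
$$
Therefore
$$
e^{\hbar\Delta/2}\,T(v_{\si_0},\Lambda_{\si_0})\,e^{-\hbar\Delta/2}=T(R^{-1}v_\si,\Lambda_{\si_0})+\hbar\Lambda_{\si_0}(v'),
$$
and $\Lambda_{\si_0}(v')=\beta\zeta^{-2}+O(1)$. The adjoint of $R(-I)^{-1}$ is $R(I)$, so $\Lambda_{\si_0}(R^{-1}\tu)=\Lambda_\si(\tu)$. Theorem \ref{thm:Tseng} and the chain rule now show that
$$
\big(T(v_\si,\Lambda_\si)+\hbar/4\zeta^4+\hbar\beta/\zeta^2\big)Z
$$
has no negative powers of $\zeta$. Divide by $Z$.
\end{proof}

\section{The mirror curve at the orbifold point}\label{sec:curve}

\subsection{Cycles and normalized functions}\label{sec:cycles}
Let $\bSi_q$ be the closure of $\Si_q$ in the toric surface of its Newton triangle. For small $q$ it is smooth and meets the three boundary divisors transversally, so its punctures fall into three classes. For $q=0$ these lie over $t=0,1,\infty$, where the form $dX/X$ of \eqref{eqn:dX} has residues $w_1,w_2,w_3\neq0$ on the $t$-line. Hence $X$ has a zero or a pole at every puncture, and $D$ is a holomorphic vector field on
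$$
\Si^\circ=\bSi_0\setminus\{\text{critical points }p_\alpha\}.
$$
Over $t=0$ lie the $m$ punctures $o_\ell=(0,e^{\pi\ii(2\ell+1)/m})$, $0\le\ell<m$, at which $X$ is a local coordinate.

For $h\in G$ define
\begin{equation}\label{eqn:varphi}
\varphi_h=\frac{w_3^{\age(h)-1}M_h}{|G|(w_1+w_3t)},\qquad
\varpi_h=\varphi_h\frac{dX}X=\frac{w_3^{\age(h)-1}}{|G|}\,\frac{M_h\,dt}{t(1-t)} .
\end{equation}
By \eqref{eqn:dX},
\begin{equation}\label{eqn:DlogY}
D\log Y=\varphi_1-\frac1{mw_3}.
\end{equation}

Call a 1-form {\em logarithmic} if it is holomorphic on $\Si_0$ with at most simple poles at the punctures. A meromorphic eigenform of character $h$ is $\rho(t)\varpi_h$ with $\rho$ rational. By \eqref{eqn:local}, it is logarithmic exactly when $\rho$ is a polynomial and $\deg\rho+c_1(h)+c_2(h)\le1$. So the logarithmic forms have the basis
\begin{equation}\label{eqn:basis}
\frac{dt}t,\qquad\frac{dt}{1-t},\qquad\varpi_a\quad(a\in P).
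\end{equation}
A nonzero logarithmic form is not exact on $\Si_0$, since a primitive would extend holomorphically to $\bSi_0$.

Up to homotopy, $\Si_0$ is a connected $G^*$-cover of a wedge of two circles. So each nontrivial character occurs exactly once in $H_1(\Si_0;\bC)$. For $a\in P$, let $A_a\in H_1(\Si_0;\bC)$ be the unique eigenvector with $\int_{A_a}\varpi_a=2\pi\ii$. It annihilates cohomology classes of any character other than $a$. These are the A-cycles of \cite[Sections 6.3, 6.4]{FLZ}. For $i=1,2,3$, let $C_i$ be the sum of small loops around the punctures of the $i$-th class. It is $G^*$-invariant. We carry all these cycles to $\Si_q$ by parallel transport.

\begin{definition}
A holomorphic function $\phi$ on $\Si^\circ$ is {\em normalized} if $\phi\,dX/X$ has zero residue at every $p_\alpha$ and zero integral over every $A_a$ and $C_i$.
\end{definition}

For example, $D\phi$ is normalized for any holomorphic function $\phi$ on $\Si^\circ$.

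\begin{lemma}\label{lem:vanish}
A normalized function with at most simple poles at the $p_\alpha$ is zero.
\end{lemma}
\begin{proof}
Since $dX$ vanishes at each $p_\alpha$, the form $\phi\,dX/X$ is logarithmic. Expand it in the basis \eqref{eqn:basis}. The period over $A_a$ detects the coefficient of $\varpi_a$, and the periods over $C_1,C_2$ detect the other two.
\end{proof}

If some $c_i(a)$ vanishes, then $\varpi_a$ has a nonzero residue, so $A_a$ is a combination of loops around punctures. The remaining $\varpi_a$ are a basis of the holomorphic forms on $\bSi_0$. For these $a$ the inverse $a^{-1}$ has age two, so by $G^*$-invariance the corresponding $A_a$ have zero mutual intersection numbers. Hence, for small $q$, there is a unique symmetric bidifferential $B_q$ on $\bSi_q$ which has zero $A_a$-periods and whose only singularity is a double pole of biresidue $1$ on the diagonal. It depends holomorphically on $q$. It has no residues, so its $C_i$-periods vanish too.

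\subsection{Differentials of the second kind}
Put $\xi_h=\varphi_h$ if $\age(h)\le1$. If $\age(h)=2$, let $\xi_h$ be a local primitive of
\begin{equation}\label{eqn:xi}
d\xi_h=d\varphi_h+\frac{1-c_3(h)}{w_3}\,\varpi_h .
\end{equation}
The constant of integration will never matter. Define
$$
\xi=-\sum_{h\in G}\xi_h\one_h^*,\qquad v(p)=\sum_{k\geq0}z^kD^{k+1}\xi(p),
$$
so that $\eta(\xi,\one_h)=\xi_h$.

\begin{lemma}\label{lem:normalized}
The functions $D^k\xi_h$, $k\geq1$, are normalized.
\end{lemma}
\begin{proof}
It suffices to treat $k=1$. If $\age(h)\le1$, then $\varphi_h$ is bounded at the punctures by \eqref{eqn:local}, so it is holomorphic on $\Si^\circ$.

Let $\age(h)=2$, and write $c_i=c_i(h)>0$. Then \eqref{eqn:xi} has no pole over $t=0,1$. Over $t=\infty$ we have $\varphi_h\propto t^{1-c_3}(1+O(t^{-1}))$ and $dX/X=-w_3(1+O(t^{-1}))\,dt/t$. The leading terms of \eqref{eqn:xi} cancel and leave $O(t^{-c_3})\,dt/t$, which is holomorphic. Thus $d\xi_h$ has poles only at the $p_\alpha$, and it has no residues there. Its periods over $A_a$ and $C_i$ vanish because its character $h$ is not in $P\cup\{1\}$.
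\end{proof}

\begin{proposition}[expansion at $X=0$]\label{prop:puncture}
The Taylor series of $\xi_h-\xi_h(o_\ell)$ at $o_\ell$ is the $\psi_\ell$-component of $\Phi^h(X)$.
\end{proposition}
\begin{proof}
The coefficient of $X^d$ in $\varphi_h$ is $\Res_{o_\ell}X^{-d}\varpi_h$. Near $o_\ell$ we have $Y=e^{\pi\ii(2\ell+1)/m}(1-t)^{1/m}$, and $t$ is a power series in $X^r$ which vanishes to order $r$. By \eqref{eqn:monomial}, the residue is zero unless $\nu_1\in\bZ$. In that case
$$
X^{-d}M_h=e^{-\pi\ii(2\ell+1)(\nu_1+\nu_2)}\,t^{-\nu_1}(1-t)^{-\nu_2},
$$
and the residue at $o_\ell$ is $r$ times the residue at $t=0$. By the binomial theorem,
$$
[X^d]\varphi_h=-\frac{(-w_3)^{\age(h)-1}}m\,e^{\pi\ii(2\ell+1)\nu_3}\,\frac{(\nu_2+1)(\nu_2+2)\cdots(\nu_2+\nu_1)}{\nu_1!}.
$$
For age one, this is the coefficient in \eqref{eqn:Phi}. For age zero, it is again that coefficient, because the last factor $\nu_2+\nu_1$ equals $-dw_3$. For age two, passing from $\varphi_h$ to $\xi_h$ multiplies it by
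$$
1+\frac{1-c_3(h)}{dw_3}=\frac{\nu_2+\nu_1+1}{-dw_3},
$$
which gives \eqref{eqn:Phi} once more.
\end{proof}

\begin{proposition}[expansion at a critical point]\label{prop:critical}
At $p_\alpha$, the function $\xi$ has a simple pole, and $\xi^-=R(I)e_\alpha\zeta^{-1}$.
\end{proposition}
\begin{proof}
By \eqref{eqn:DlogY}, $\varphi_1=\kappa\zeta^{-1}+O(1)$. So both $\varphi_h$ and $\xi_h$ have principal part $\kappa\lambda_\alpha(h)\zeta^{-1}=\eta(\one_h,e_\alpha)\zeta^{-1}$. By \eqref{eqn:DI}, there are power series $S,\tilde S\in1+z\bC[[z]]$ with
$$
\varphi_h^-=\eta(\one_h,e_\alpha)\,S(-I)\zeta^{-1},\qquad\xi_h^-=\eta(\one_h,e_\alpha)\,\tilde S(-I)\zeta^{-1}.
$$
The adjoint of $R(I)$ is $R(-I)^{-1}$, so we must show that $\tilde S=R_h^{-1}$.

Fix $c_i=c_i(h)$. By \eqref{eqn:local}, $S$ and $\tilde S$ are computed on the $t$-line near $t=-w_1/w_3$, and their coefficients are rational functions of $w_1,w_2$. The same is true of $R_h$. So it suffices to treat real $w_1,w_2>0$. Then $x=-w_1\log t-w_2\log(1-t)+\mathrm{const}$ attains its minimum on $(0,1)$ only at the critical point.

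Write $\doteq$ for equality of asymptotic expansions as $z\to0^+$, up to a factor of the form $Cz^\mu e^{\mu'/z}$. By \eqref{eqn:DI},
$$
\int_{-\infty}^\infty e^{-\zeta^2/2z}\big((-I)^k\zeta^{-1}\big)\,\zeta\,d\zeta=\sqrt{2\pi z}\;z^k ,
$$
and even terms of $\varphi_h$ contribute nothing to such an integral. Laplace's method, applied to $\int e^{-x/z}\varphi_h\,dx$ over $0<t<1$, therefore gives
$$
S(z)\doteq\int_0^1t^{\frac{w_1}z+c_1-1}(1-t)^{\frac{w_2}z+c_2-1}dt=\frac{\Ga(\frac{w_1}z+c_1)\,\Ga(\frac{w_2}z+c_2)}{\Ga(-\frac{w_3}z+\age(h)-c_3)} .
$$
If $\age(h)\le1$ then $\tilde S=S$. If $\age(h)=2$ then \eqref{eqn:xi} gives
$$
\tilde S=\Big(1-\frac{1-c_3}{w_3}z\Big)S\doteq\Big(-\frac{w_3}z+1-c_3\Big)S .
$$
Using $\Ga(u+1)=u\Ga(u)$ in ages zero and two, we find in all cases
$$
\tilde S(z)\doteq\frac{\Ga(\frac{w_1}z+c_1)\,\Ga(\frac{w_2}z+c_2)}{\Ga(-\frac{w_3}z+1-c_3)} .
$$
Stirling's series reads
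$$
\Ga(u+c)\sim\sqrt{2\pi}\,u^{u+c-\frac12}e^{-u}\exp\sum_{k\geq1}\frac{(-1)^{k+1}B_{k+1}(c)}{k(k+1)u^k}\qquad(u\to+\infty).
$$
Insert it, and use $w_1+w_2+w_3=0$ and $B_k(1-c)=(-1)^kB_k(c)$. The result is $\tilde S\doteq R_h^{-1}$. Both sides are power series with constant term $1$, so they are equal.
\end{proof}

\subsection{The fundamental bidifferential}
Define $K$ by $B_0(p,p')=K(p,p')\frac{dX}X\frac{dX'}{X'}$, and let $D'$ denote $D$ acting on $p'$.

\begin{lemma}\label{lem:K}
Let $\si$ and $\beta$ be as in Proposition \ref{prop:virasoro}, so that $\si=\xi^-$ at $p_\alpha$.
\begin{enumerate}
\item $(D+D')K(p,p')=\eta\big(D\xi(p),D\xi(p')\big)$.
\item For $p$ near $p_\alpha$, the odd part of $K(p,p')$ in $p$ is $\Lambda_\si(v(p'))$.
\item For $p$ near $p_\alpha$, we have $-K(p,\bar p)=\frac1{4\zeta^4}+\frac\beta{\zeta^2}+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi^\alpha=\eta(\xi,e_\alpha)$. Its only pole is at $p_\alpha$, with principal part $\zeta^{-1}$. Lemmas \ref{lem:vanish} and \ref{lem:normalized} give
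\begin{equation}\label{eqn:dxi}
d\xi^\alpha(p')=-\frac{B_0(p,p')}{d\zeta(p)}\Big|_{p=p_\alpha}.
\end{equation}

(1) Fix a generic $p'$. By \eqref{eqn:dxi}, $K(p,p')$ and $\eta(\xi(p),D\xi(p'))$ have the same principal part $\zeta^{-1}D\xi^\alpha(p')$ at $p=p_\alpha$. So the difference of the two sides of (1) has at most a simple pole there. It has no pole at $p=p'$, because $K-(x-x')^{-2}$ is holomorphic there and $D+D'$ kills $x-x'$. It is normalized, by Lemma \ref{lem:normalized} and the normalization of $B_0$. Hence it vanishes by Lemma \ref{lem:vanish}.

(2) Take the odd part of (1) in $p$, and apply $(D+D')^{-1}=\sum_{k\geq0}(-ID')^kI$. This sum converges on odd Laurent series in $\zeta$.

(3) Write $B_0=\big((\zeta-\zeta')^{-2}+b(\zeta,\zeta')\big)d\zeta\,d\zeta'$, with $b$ holomorphic and symmetric. Then $-K(p,\bar p)=1/4\zeta^4+b(0,0)/\zeta^2+O(1)$. The coefficient of $\zeta$ in $\xi^\alpha$ is $-b(0,0)$ by \eqref{eqn:dxi}, and it is $-\beta$ by Proposition \ref{prop:critical}.
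\end{proof}

\section{B-model topological string}\label{sec:B}

\subsection{Flat coordinates}\label{sec:flat}
We compare $\bSi_q$ with $\bSi_0$ at constant $X$. Choose a small disk $\{|\zeta|<\delta\}$ around each $p_\alpha$. For $q$ small enough, the complement of these disks has a unique embedding into $\bSi_q$ which preserves $X$, depends holomorphically on $q$, and is the identity at $q=0$. This follows from the implicit function theorem, applied to $X$ away from the punctures and to a root of $X^{\pm1}$ at a puncture. The rest of $\bSi_q$ consists of $|G|$ disks. Each is a double cover of the fixed disk $|x-x(p_\alpha)|<\delta^2/2$, ramified at one point $p_\alpha(q)$. On the boundary circle, its deck transformation agrees with $p\mapsto\bar p$.

We pull back functions and forms on $\bSi_q$ by this embedding. Since $\delta$ is arbitrary, their Taylor coefficients in $q$ are defined on all of $\Si^\circ$.

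Let $Y_q$ be the pullback of $Y$. It has the same order as $Y$ at each puncture, so $\log(Y_q/Y)$ is holomorphic there. The {\em flat coordinates} are the A-periods of $y\,dx$, shifted to vanish at $q=0$:
$$
\tau_a(q)=\frac1{2\pi\ii}\int_{A_a}\log\frac{Y_q}Y\,\frac{dX}X,\qquad a\in P .
$$
Differentiating \eqref{eqn:curve} gives $\partial_{q_a}\log Y_q|_{q=0}=\varphi_a$. So $\tau_a=q_a+O(|q|^2)$, and we may expand in $\btau$ instead of $q$.

\begin{lemma}\label{lem:flat}
The Taylor coefficients of $\log(Y_q/Y)-\sum_a\tau_a\varphi_a$ are normalized.
\end{lemma}
\begin{proof}
There are no residues at the $p_\alpha$, since $y\,dx$ is holomorphic on the disks. The $A_a$-periods vanish by the definition of $\tau_a$. As $\int_{C_i}\varpi_a=0$, it remains to integrate $\log(Y_q/Y)\,dX/X$ over $C_i$.

Let $j$ and $j'$ be the orders of $X$ and $Y$ along the $i$-th boundary divisor. Then $T=Y^jX^{-j'}$ is a coordinate on this divisor. At a puncture on it, our form has residue $\log(T_q/T_0)$, where $T_q$ is the position of the puncture. The $T_q$ are the roots of the polynomial read off from one edge of the Newton triangle. Its two extreme coefficients are $1$, so the product of the roots does not depend on $q$. Hence the residues add up to zero.
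\end{proof}

\subsection{Topological recursion and B-model potentials}
Let $\omega_{0,1}=y\,dx=\log Y\,\frac{dX}X$ and $\omega_{0,2}=B_q$. Write $J=\{1,\ldots,n\}$ and $p_J=(p_j)_{j\in J}$. For any family $W=(W_{g,n})$ of functions or multidifferentials, put
$$
Q_{g,n}[W](p,p_J)=W_{g-1,n+2}(p,\bar p,p_J)+\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}W_{g_1,|J_1|+1}(p,p_{J_1})\,W_{g_2,|J_2|+1}(\bar p,p_{J_2}).
$$
Let $Q'_{g,n}[W]$ be the same expression without the terms containing $W_{0,1}$. For $2g-1+n>0$, the Eynard-Orantin recursion is
\begin{equation}\label{eqn:EO}
\omega_{g,n+1}(p_0,p_J)=\sum_\alpha\Res_{p\to p_\alpha(q)}\frac{\int_{\bar p}^pB_q(p_0,\cdot)}{2\big(\omega_{0,1}(p)-\omega_{0,1}(\bar p)\big)}\,Q'_{g,n}[\omega](p,p_J).
\end{equation}
These multidifferentials are symmetric, with poles only at the $p_\alpha(q)$ \cite{EO07}.

\begin{definition}\label{def:B}
Expand $\omega_{g,n}$ at $(o_{\ell_1},\ldots,o_{\ell_n})$ in the coordinates $X_1,\ldots,X_n$. Subtract the polar term $\log Y_q(o_{\ell_1})\,dX_1/X_1$ if $(g,n)=(0,1)$, and subtract $\delta_{\ell_1,\ell_2}\,dX_1dX_2/(X_1-X_2)^2$ if $(g,n)=(0,2)$. The integral $\int_0^{X_1}\cdots\int_0^{X_n}$ of the result is the $\psi_{\ell_1}\otimes\cdots\otimes\psi_{\ell_n}$-component of $\check F_{g,n}(\btau;X_1,\ldots,X_n)$.
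\end{definition}

\begin{remark}
Two conventions deserve mention. First, reversing the path in \eqref{eqn:EO} multiplies each stable $\omega_{g,n}$ by $(-1)^n$. The kernel displayed in \cite[Section 7.4]{FLZ} has the reversed path, but the value of $\omega_{0,3}$ given in that section and the sign in the main theorem correspond to \eqref{eqn:EO}. Second, we make the factor $\delta_{\ell_1,\ell_2}$ explicit, since $\omega_{0,2}$ has no pole at a pair of distinct punctures.
\end{remark}

\subsection{Loop equations}
Put
$$
U_{0,1}=\log Y+\sum_{a\in P}\tau_a\varphi_a,\qquad U_{0,2}=K,\qquad U_{g,n}=0\ \text{ otherwise},
$$
with any local branch of $\log Y$.

\begin{definition}
A family $W=(W_{g,n})_{g\geq0,\,n\geq1}$ of formal power series in $\btau$ is a {\em solution of the loop equations} if the following hold coefficient by coefficient.
\begin{enumerate}
\item[(L0)] $W_{g,n}-U_{g,n}$ is holomorphic on $(\Si^\circ)^n$ and normalized in the first variable, and $W_{0,1}|_{\btau=0}=\log Y$.
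\item[(L1)] $W_{g,n+1}(p,p_J)+W_{g,n+1}(\bar p,p_J)$ extends holomorphically to $p=p_\alpha$.
\item[(L2)] $Q_{g,n}[W](p,p_J)$ extends holomorphically to $p=p_\alpha$.
\end{enumerate}
Conditions (L1) and (L2) are imposed for all $\alpha$, all $g,n\geq0$ and all $p_J\in(\Si^\circ)^n$.
\end{definition}

\begin{proposition}\label{prop:unique}
The loop equations have at most one solution.
\end{proposition}
\begin{proof}
Assign the weight $2g-2+n+|N|$ to the coefficient of the monomial $\tau^N$ in $W_{g,n}$. The only coefficient of negative weight is $\log Y$, which has weight $-1$. Suppose two solutions agree in weights less than $k$, where $k\geq0$. Let $\phi(p)$ be the difference of their coefficients of $\tau^N$ in $W_{g,n+1}(p,p_J)$, where this coefficient has weight $k$.

In each term of the coefficient of $\tau^N$ in $Q_{g,n}$, the weights add up to $k-1$. So only the two terms containing $\log Y$ can differ, and (L2) says that $y(p)\phi(\bar p)+y(\bar p)\phi(p)$ is holomorphic at $p_\alpha$. By (L1), so is $(y(p)-y(\bar p))\phi(p)$. Since $y(p)-y(\bar p)=2\kappa\zeta+O(\zeta^3)$, the function $\phi$ has at most a simple pole at each $p_\alpha$. It is normalized by (L0), so it vanishes by Lemma \ref{lem:vanish}.
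\end{proof}

\begin{proposition}[B-model loop equations]\label{prop:B}
The Taylor series in $\btau$ of the functions $W^B_{g,n}=\omega_{g,n}\big/\prod_j\frac{dX_j}{X_j}$ solve the loop equations.
\end{proposition}
\begin{proof}
For $(g,n)=(0,1)$, condition (L0) is Lemma \ref{lem:flat}. For $(0,2)$, the poles of $B_q$ and $B_0$ on the diagonal cancel, and both have zero periods. A stable $\omega_{g,n}$ inherits zero periods and residues from $B_q$ through \eqref{eqn:EO}.

Next fix $q$, fix $p_J$ outside the disks, and let $p$ vary in the disk around $p_\alpha(q)$. We claim that the expressions in (L1) and (L2) are holomorphic on this disk. This is clear if $g=n=0$. Otherwise consider the 1-form
$$
\rho(p)=\frac{Q'_{g,n}[\omega](p,p_J)}{\omega_{0,1}(p)-\omega_{0,1}(\bar p)} .
$$
By symmetry of the $\omega$'s we have $\rho(\bar p)=-\rho(p)$. So $\rho$ has no residue, and the term $\alpha$ of \eqref{eqn:EO} equals $\Res_p\rho(p)\int_{p_\alpha(q)}^pB_q(p_0,\cdot)$. Hence $\omega_{g,n+1}(p,p_J)$ has the same principal part as $\rho$. This also holds for $(g,n)=(0,1)$, where $\rho=0$. Thus
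$$
W^B_{g,n+1}(p,p_J)=\frac{Q'_{g,n}[W^B](p,p_J)}{\log Y(p)-\log Y(\bar p)}+\epsilon(p),
$$
where the first term is odd and $\epsilon$ has at most a simple pole. The expressions in (L1) and (L2) reduce to
$$
\epsilon(p)+\epsilon(\bar p)\qquad\text{and}\qquad\epsilon(\bar p)\log Y(p)+\epsilon(p)\log Y(\bar p).
$$
Both are even with at most a simple pole, so they are holomorphic. This proves the claim.

Being even, they are holomorphic functions of $x$ on a disk that does not depend on $q$. Their boundary values are holomorphic in $q$. By Cauchy's formula, their Taylor coefficients in $\btau$ extend holomorphically to the same disk. This gives (L1) and (L2).
\end{proof}

\begin{proposition}[A-model loop equations]\label{prop:A}
The series
$$
W^A_{g,n}=U_{g,n}+[\hbar^g]\,\partial_{v(p_1)}\cdots\partial_{v(p_n)}\cF\,\big|_{\bu=\btau}
$$
solve the loop equations.
\end{proposition}
\begin{proof}
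For dimension reasons, each coefficient of $W^A_{g,n}-U_{g,n}$ is a finite linear combination of products $\prod_jD^{k_j+1}\xi_{h_j}(p_j)$. For $(g,n)=(0,1)$ the constant term in $\btau$ is zero by stability. So (L0) follows from Lemma \ref{lem:normalized}.

At $p_\alpha$, the functions $\xi$, $U_{0,1}$ and $K(\cdot,p')$ have at most simple poles, so their even parts are holomorphic. Applying powers of $D$ shows that $v^+$ is holomorphic too. This proves (L1).

By Proposition \ref{prop:critical} we have $v^-=v_\si$. By \eqref{eqn:DlogY} and Lemma \ref{lem:K}(2), the odd parts of the unstable terms are
$$
U_{0,1}^-=I\varphi_1^-+\sum_a\tau_a\varphi_a^-=\Lambda_\si(\btau-z\one_1),\qquad U_{0,2}^-(p,p')=\Lambda_\si(v(p')).
$$
Put $\partial_J=\prod_{j\in J}\partial_{v(p_j)}$. Then for all $g,n\geq0$, the odd part in $p$ of $W^A_{g,n+1}(p,p_J)$ is
$$
[\hbar^g]\,\partial_J\big(\partial_{v_\si}\cF+\Lambda_\si(\tu)\big)\big|_{\bu=\btau}.
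$$
Now split each factor of $Q_{g,n}[W^A]$ into even and odd parts. In the first term use $\partial_{v(p)}\partial_{v(\bar p)}=\partial_{v^+}^2-\partial_{v^-}^2$. The mixed products cancel in pairs, and the products of even parts are holomorphic. By the Leibniz rule, what remains is
$$
-[\hbar^g]\,\partial_J\Big(\hbar\,\partial_{v_\si}^2\cF+\big(\partial_{v_\si}\cF+\Lambda_\si(\tu)\big)^2-\hbar K(p,\bar p)\Big)\Big|_{\bu=\btau}.
$$
This has no pole, by Lemma \ref{lem:K}(3) and Proposition \ref{prop:virasoro}. So (L2) holds.
\end{proof}

\subsection{All genus open-closed mirror symmetry}

\begin{theorem}\label{thm:main}
For all $g\geq0$ and $n\geq1$,
$$
\check F_{g,n}(\btau;X_1,\ldots,X_n)=(-1)^{g-1+n}F_{g,n}^{\cX,(\cL,f)}(\btau;X_1,\ldots,X_n).
$$
\end{theorem}
\begin{proof}
Propositions \ref{prop:unique}, \ref{prop:B} and \ref{prop:A} give $W^B=W^A$. Both sides of the theorem are divisible by $X_1\cdots X_n$, so we may compare them after applying $D_1\cdots D_n$. We fix $\ell_1,\ldots,\ell_n$ and take $\psi_{\ell_1}\otimes\cdots\otimes\psi_{\ell_n}$-components throughout. Then $D_1\cdots D_n\check F_{g,n}$ is the expansion of $W^A_{g,n}$ at $(o_{\ell_1},\ldots,o_{\ell_n})$, less the terms subtracted in Definition \ref{def:B}.

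By Proposition \ref{prop:puncture}, $v(p_j)$ expands to $-D_j\bPhi(X_j)$. So $W^A_{g,n}-U_{g,n}$ expands to
$$
(-1)^{g-1+n}D_1\cdots D_n\big(F_{g,n}^{\cX,(\cL,f)}-F^{\mathrm{un}}_{g,n}\big).
$$
It remains to match the unstable terms. Since $D\log Y$ vanishes at $o_\ell$, \eqref{eqn:DlogY} and Proposition \ref{prop:puncture} give $D\log Y=\Phi^1$. Hence
$$
U_{0,1}-U_{0,1}(o_\ell)=D^{-1}\Phi^1+\sum_a\tau_a\Phi^a=DF^{\mathrm{un}}_{0,1}.
$$
Finally, $D_1+D_2$ kills $X_1X_2/(X_1-X_2)^2$, so Lemma \ref{lem:K}(1) gives
$$
(D_1+D_2)\Big(K-\frac{\delta_{\ell_1,\ell_2}X_1X_2}{(X_1-X_2)^2}\Big)=-\sum_{h\in G}|G|\,\be_h\,D\Phi^h(X_1)\,D\Phi^{h^{-1}}(X_2).
$$
The bracket on the left is a power series without constant term, so it equals $-D_1D_2F^{\mathrm{un}}_{0,2}$.
\end{proof}

Since $\check F_{g,n}$ is holomorphic near the origin, the theorem also shows that the A-model series converge there.

\end{document}
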